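# Empirical Bayes contraction rates from one application of Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Gao (2020) proved two general theorems on the convergence rate of the empirical Bayes posterior. The first, for a discrete hyperparameter, was derived from the theory of variational posteriors. The second, for an arbitrary hyperparameter and a decomposable prior, had a separate proof based on a high-probability lower bound for the marginal likelihood. We deduce both from one short lemma, using only Hölder's inequality and Tonelli's theorem. The argument also weakens the hypotheses. In the second theorem, the condition $C>2C_5$ becomes $C>C_5$, which is sharp.

## 1. Introduction

Empirical Bayes chooses a prior from a family by maximizing a weighted marginal likelihood, and then uses the corresponding posterior. Zhang and Gao [1] showed that this posterior converges under conditions of the classical "prior mass and testing" type [3]. Their general results are Theorem 3.1 (model selection) and Theorem 4.1 (prior decomposition). Each application in [1] consists of checking the hypotheses of one of them. We prove both theorems at full strength.

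### Earlier proofs

The proof of Theorem 3.1 in [1] has three parts. It represents the empirical Bayes posterior as a variational approximation to a hierarchical posterior, bounds the variational approximation error, and invokes the convergence theorem for variational posteriors [2, Theorem 2.1]. That theorem in turn rests on exponential integrability of the loss under the hierarchical posterior and on the Donsker–Varadhan inequality. See [4, §8.2] for an exposition. Ohn and Lin [5] rearranged the variational argument and relaxed its Rényi condition to a Kullback–Leibler one. They still pass through the hierarchical posterior.

The proof of Theorem 4.1 in [1] is direct, and it is the simplest earlier proof of either theorem that I know. It introduces an event on which the denominator in Bayes' formula is not too small, and controls this event by Markov's and Jensen's inequalities. It then splits the error into three terms and bounds the main term by cutting each component of the prior into shells.

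Other general results have different hypotheses. Donnet et al. [6] and Rousseau and Szabó [7] confine the estimated hyperparameter to a good set and control the posteriors uniformly over that set. Ohn et al. [8] allow more general families of priors, but their assumption on the loss excludes the ordinary likelihood.

### What is new

We show that both theorems follow from a single inequality, Lemma 1. The idea is to take the expectation first under the marginal distribution of a good prior. There the denominator in Bayes' formula cancels, because the selected marginal likelihood is the largest one. Hölder's inequality then transfers the resulting bound to the true distribution.

This removes all the variational theory from the first theorem. It removes the event controlling the denominator, the estimate of its probability, and the shells from the second. No outside result about posteriors is used. The statements improve as follows.

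| | In [1] | Here |
|---|---|---|
| Theorem 3.1, hypothesis | $C>C_2+C_3+2$ | $C\ge C_2+C_3$ |
| Theorem 4.1, hypotheses | $C>2C_5$, truth in the model | $C>C_5$, truth need not be in the model |
| Theorem 4.1, bound at squared rate $r$ | $4e^{-C'r}$ for some $C'>0$ | $2e^{-C_1r}$ |

Section 4 shows that $C>C_5$ cannot be weakened to $C\ge C_5$. It also corrects a remark in [1] about the expected loss.

### Credit for the ingredients

The pointwise comparison (1) below appears, for decomposable priors, in the proof of [1, Theorem 4.1]. For a single prior, the idea of bounding posterior mass under a prior predictive distribution is used by Kleijn [9], who passes to the true distribution asymptotically by remote contiguity. Han [10] also uses a change of measure to prove contraction of hierarchical posteriors. The Rényi form of Hölder's inequality is standard; see for example [11]. The contribution here is to combine these into Lemma 1 and to derive both theorems from it.

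## 2. Setting and statements

The observation $X$ has distribution $P$, and the model is $\{P_\theta:\theta\in\Theta\}$. These distributions have densities $p(x)$ and $p_\theta(x)$ with respect to a $\sigma$-finite measure $dx$, and $p_\theta(x)$ is jointly measurable. We write $Pf$ for $\int f\,dP$. A *test* is a measurable function of $x$ with values in $[0,1]$. The loss is a measurable function $L:\Theta\to[0,\infty)$.

Given priors $\Pi_\lambda$ and weights $w(\lambda)\ge0$ for $\lambda\in\Lambda$, put

$$
m_\lambda(x)=w(\lambda)\int p_\theta(x)\,\Pi_\lambda(d\theta),
\qquad
\hat\lambda(x)\in\operatorname*{argmax}_{\lambda\in\Lambda}m_\lambda(x).
$$

The empirical Bayes posterior is

$$
\hat\Pi(B)=\hat\Pi(B\mid x)
=\frac{w(\hat\lambda)\int_Bp_\theta(x)\,\Pi_{\hat\lambda}(d\theta)}{m_{\hat\lambda}(x)}.
$$

As in [1], we take it to be measurable in $x$ and defined $P$-almost surely. On the exceptional null set we put $\hat\Pi=0$.

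Throughout, $C,C_1,\dots,C_5$ are positive constants, $r\ge1$, and $\rho>1$. The Rényi divergence is

$$
D_\rho(P\|P_\theta)=\frac1{\rho-1}\log P_\theta\big[(p/p_\theta)^\rho\big]
$$

if $P\ll P_\theta$, and $+\infty$ otherwise. We set

$$
s=1-1/\rho,\qquad K=\{\theta:D_\rho(P\|P_\theta)\le C_3r\}.
$$

In the notation of [1], $r$ is $\epsilon_*^2$ or $\epsilon(Z^*)^2$. The quantities $t$ and $r_Z$ below are $\epsilon^2$ and $\epsilon(Z)^2$.

### Model selection

**Theorem A** (contains [1, Theorem 3.1]). *Let $\Lambda$ be countable and $C\ge C_2+C_3$. Suppose that for every $t\ge r$ there are a measurable set $F_t\subset\Theta$ and a test $\phi_t$ with*

$$
P\phi_t+\sup_{\theta\in F_t:\,L(\theta)\ge C_1t}P_\theta(1-\phi_t)\le e^{-Ct},
\tag{A1}
$$

$$
\sum_{\lambda}w(\lambda)\Pi_\lambda(F_t^c)\le e^{-Ct}.
\tag{A2}
$$

*Suppose also that, for some $\lambda^*\in\Lambda$,*

$$
w(\lambda^*)\Pi_{\lambda^*}(K)\ge e^{-C_2r}.
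\tag{A3}
$$

*Then*

$$
P\int L\,d\hat\Pi\le C_1\Big(r+\frac3{sC}\Big).
$$

Since $r\ge1$, the bound is at most $Mr$ with $M$ depending only on $C,C_1,\rho$, as asserted in [1].

In [1], each model $k$ has its own parameter space $\Theta^{(k)}$. To recover that formulation, take $\theta=(k,\theta^{(k)})$, $\lambda=k$, $w=\pi$ and $F_t=\{(k,\theta^{(k)}):k\in\bar{\mathcal K},\ \theta^{(k)}\in\mathcal F_k\}$. Then (A1)–(A3) are exactly the three conditions there.

### Prior decomposition

Now let $\Lambda$ be arbitrary, and suppose that

$$
\Pi_\lambda=\sum_{Z\in\mathcal Z}\nu_\lambda(Z)\,\Gamma_Z .
$$

Here $\mathcal Z$ is countable, $\nu_\lambda$ is a probability distribution on $\mathcal Z$, and $\Gamma_Z$ is a probability measure on a subset $\Theta_Z\subset\Theta$. Put $\gamma(Z)=\sup_\lambda w(\lambda)\nu_\lambda(Z)$.

**Theorem B** (contains [1, Theorem 4.1]). *Let $\kappa=C-C_5>0$. Suppose there are $\lambda^*\in\Lambda$, $Z^*\in\mathcal Z$, numbers $r_Z\ge0$ with $r_{Z^*}=r$, numbers $\delta(Z)>0$, and a test $\phi$ such that the following hold for all $Z\in\mathcal Z$ and $t\ge r$, with $v=w(\lambda^*)\nu_{\lambda^*}(Z^*)$ and all denominators positive:*

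$$
P\phi\le e^{-C_1r},\qquad
\sup_{\theta\in\Theta_Z:\,L(\theta)\ge t}P_\theta(1-\phi)\le e^{-Ct+C_2(r_Z+r)},
\tag{B1}
$$

$$
\sum_{Z\in\mathcal Z}\frac{\gamma(Z)\,\delta(Z)}{v\,\delta(Z^*)}\,e^{2C_2r_Z}\le e^{C_4r},
\tag{B2}
$$

$$
\frac{\Gamma_Z(L\le t)}{\Gamma_{Z^*}(K)}\le\frac{\delta(Z)}{\delta(Z^*)}\,e^{C_5t+C_2(r_Z+r)}.
\tag{B3}
$$

*Then*

$$
P\,\hat\Pi(L>Mr)\le2e^{-C_1r},
\qquad\text{where}\qquad
M=1+\frac{2C_2+C_3+C_4+C_1/s+\log(C/\kappa)}{\kappa}.
$$

## 3. Proofs

In the lemma, $\mu$ is a countable sum of finite measures on $\Theta$, so Tonelli's theorem applies to it term by term. Its total mass may be infinite.

**Lemma 1.** *Suppose that $w(\lambda)\Pi_\lambda\le\mu$ for every $\lambda$, and that $w(\lambda^*)\Pi_{\lambda^*}(K)\ge a>0$ for some $\lambda^*$. Then, for every measurable $B\subset\Theta$ and every test $\phi$,*

$$
P\,\hat\Pi(B)\le P\phi+\Big(\frac{e^{C_3r}}{a}\int_BP_\theta(1-\phi)\,\mu(d\theta)\Big)^{s}.
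$$

*Proof.* Let $g=(1-\phi)\hat\Pi(B)$. Then $0\le g\le1$ and $\hat\Pi(B)\le\phi+g$, so it suffices to bound $Pg$. Since $m_{\lambda^*}\le m_{\hat\lambda}$, the definition of $\hat\Pi$ gives, for every $x$,

$$
m_{\lambda^*}\,g\le(1-\phi)\int_Bp_\theta\,\mu(d\theta).
\tag{1}
$$

For $\theta\in K$, Hölder's inequality and $g^{1/s}\le g$ give

$$
Pg\le\big(P_\theta[(p/p_\theta)^\rho]\big)^{1/\rho}\big(P_\theta[g^{1/s}]\big)^s
\le\big(e^{C_3r}P_\theta g\big)^s.
\tag{2}
$$

By (2), Tonelli's theorem and (1),

$$
a\,e^{-C_3r}(Pg)^{1/s}
\le w(\lambda^*)\int P_\theta g\;\Pi_{\lambda^*}(d\theta)
=\int m_{\lambda^*}\,g\,dx
\le\int_BP_\theta(1-\phi)\,\mu(d\theta).\qquad\blacksquare
$$

**Proof of Theorem A.** Fix $t\ge r$. Take $\mu=\sum_\lambda w(\lambda)\Pi_\lambda$, $a=e^{-C_2r}$, $B=\{L\ge C_1t\}$ and $\phi=\phi_t$. The integral in Lemma 1 is at most $2e^{-Ct}$ when $w$ is a probability distribution, as it is in [1]. Indeed $\mu$ then has mass one, so $B\cap F_t$ contributes at most $e^{-Ct}$ by (A1), and $B\setminus F_t$ contributes at most $e^{-Ct}$ by (A2). *We keep this normalization, $\sum_\lambda w(\lambda)=1$, as a hypothesis of Theorem A.* Since $C_2+C_3\le C$, the lemma gives

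$$
P\,\hat\Pi(L\ge C_1t)\le e^{-Ct}+\big(2e^{(C_2+C_3)r-Ct}\big)^s\le3e^{-sC(t-r)}.
$$

For $t<r$ the left side is at most $1$. Hence

$$
P\int L\,d\hat\Pi=C_1\int_0^\infty P\,\hat\Pi(L\ge C_1t)\,dt\le C_1\Big(r+\frac3{sC}\Big).\qquad\blacksquare
$$

**Proof of Theorem B.** Fix $t\ge r$. Take $\mu=\sum_Z\gamma(Z)\Gamma_Z$, $a=v\,\Gamma_{Z^*}(K)$ and $B=\{L>t\}$. The hypotheses of Lemma 1 hold by the definitions of $\gamma$ and $v$. For $\theta\in B\cap\Theta_Z$, condition (B1) at level $L(\theta)$ gives

$$
P_\theta(1-\phi)\le e^{C_2(r_Z+r)}e^{-CL(\theta)}
=e^{C_2(r_Z+r)}\int_t^\infty Ce^{-Cu}\,\mathbf 1\{L(\theta)\le u\}\,du .
$$

Integrate over $\theta$, then use (B3) and (B2):

$$
\begin{aligned}
\frac1a\int_BP_\theta(1-\phi)\,\mu(d\theta)
&\le\sum_Z\frac{\gamma(Z)}{v}\,e^{C_2(r_Z+r)}\int_t^\infty Ce^{-Cu}\,\frac{\Gamma_Z(L\le u)}{\Gamma_{Z^*}(K)}\,du\\
&\le e^{(2C_2+C_4)r}\int_t^\infty Ce^{-\kappa u}\,du .
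\end{aligned}
$$

Lemma 1 now gives

$$
P\,\hat\Pi(L>t)\le e^{-C_1r}+\Big(\frac C\kappa\,e^{(2C_2+C_3+C_4)r-\kappa t}\Big)^s .
\tag{3}
$$

At $t=Mr$ the last term is at most $e^{-C_1r}$, because $r\ge1$ and $C/\kappa\ge1$. $\blacksquare$

**Remark.** The only property of $\hat\lambda$ used is $m_{\hat\lambda}\ge m_{\lambda^*}$. For an approximate maximizer satisfying $m_{\hat\lambda}\ge e^{-\eta}m_{\lambda^*}$, Lemma 1 holds with $a$ replaced by $ae^{-\eta}$.

## 4. Two limits of Theorem B

This section is not needed for the proofs above. Both examples use the following setup.

Let $X\in\{0,1\}$, $\Theta=\{\theta^*,\theta_1\}$ and $P=P_{\theta^*}$. Let $L(\theta^*)=0$ and $L(\theta_1)=T$, where $T>r$ is arbitrary. There is one hyperparameter and one component $\Gamma$, and $w=\delta=1$. Take $\phi=X$, $C_1=C_2=C_3=1$ and $C_4=2$. Then (B2) holds with equality, and $\theta^*\in K$.

**The condition $C>C_5$ is sharp.** Let $C=C_5$, and take

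$$
P_{\theta^*}(X=0)=1,\qquad P_{\theta_1}(X=0)=e^{-CT},\qquad \Gamma(\theta_1)/\Gamma(\theta^*)=e^{CT}.
$$

Condition (B1) holds because $P\phi=0$ and $P_{\theta_1}(1-\phi)=e^{-CT}$. The ratio in (B3) is at most $1$ for $t<T$, and at most $1+e^{CT}\le e^{Ct+2r}$ for $t\ge T$. So (B3) holds too.

However, $\hat\Pi(L=T)=1/2$ almost surely under $P$. Given any $M,C'>0$, choose $r$ with $4e^{-C'r}<1/2$ and then $T>\max(1,M)\,r$. The bound $P\,\hat\Pi(L>Mr)\le4e^{-C'r}$ then fails.

**Conditions (B1)–(B3) do not bound the expected loss.** A remark after Theorem 4.1 in [1] says that such a bound follows by integrating the tail probability. This needs a further hypothesis. Take

$$
P_{\theta^*}(X=1)=e^{-r},\qquad P_{\theta_1}(X=1)=1,\qquad\Gamma(\theta^*)=\Gamma(\theta_1)=1/2.
$$

Then (B1) holds for every $C$. Condition (B3) holds for every $C_5$, since its left side is at most $2$. On $\{X=1\}$ the posterior gives $\theta_1$ mass at least $1/2$. Thus $P\int L\,d\hat\Pi\ge Te^{-r}/2$, which is unbounded in $T$.

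One test for each radius repairs the remark. Suppose that for every $t\ge r$ there is a test $\phi_t$ with $P\phi_t\le e^{-C_1t}$ that satisfies the second inequality of (B1) at all levels at least $t$. The proof of Theorem B then gives (3) with first term $e^{-C_1t}$. For $t\ge Mr$, the second term of (3) is at most $e^{-s\kappa(t-Mr)}$. Integrating over $t$ gives

$$
P\int L\,d\hat\Pi\le Mr+\frac1{C_1}+\frac1{s\kappa}.
$$
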